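\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\tqed}{\hfill$\triangleleft$}

\begin{document}

\title[The integral kernel of the equivariant $J$-homomorphism]{Equivariant James periodicity and the integral kernel of the $J$-homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any finite group and $Z$ any finite $G$-complex. We determine, without localizing at a prime, which virtual $G$-vector bundles over $Z$ are stably fiber homotopy trivial. A bundle is trivial exactly when some trivialization over the vertices of $Z$ extends over $Z$ after $KU_G$-localization. For groups of odd order and for $2$-groups this becomes a formula in Adams operations. For all other groups the same formula is correct up to a factor of $2$.

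This gives the exact $RO(G)$-graded periods of cofibers of Euler classes. An example shows that a representation can be a period at every prime and $KU_G$-locally without being a period. The main tool is a solution of the real Adams conjecture with prescribed degrees on all fixed sets, which we construct by adjoining a square root to the sphere spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Up to suspension, the stable homotopy type of $\R P^{n+m}/\R P^{n-1}$ is periodic in $n$ \cite{James}. A period is given by the order of the tautological line bundle in the $J$-group of $\R P^m$, the group of vector bundles modulo those that are stably fiber homotopy trivial. By work of Adams, Quillen, and Sullivan \cite{Adams,Quillen,Sullivan}, the $J$-group of any finite complex can be computed from its real $K$-theory.

Bredon found James periodicity in the $C_2$-equivariant stable stems \cite{Bredon}, and Balderrama \cite{Bal} has developed it for general groups. He asks which $\alpha\in RO(G)$ are the degrees of units in the stable cohomotopy ring $\pi_\star^GD(Z_+)$ of a compact $G$-space $Z$. If $Z=S(\lambda)$, then $D(Z_+)$ is the cofiber $C(a_\lambda)$ of an Euler class, and such a unit makes $a_\lambda$-torsion $\alpha$-periodic. Balderrama constructs units from $K$-theory and gives criteria for some multiple of $\alpha$ to be a period. For a $p$-group, he proves that the $p$-local periods are detected $K(1)$-locally. This leaves open the exact periods.

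The question is part of the older problem of computing equivariant $J$-groups. Tom Dieck and Hauschild proved an equivariant Adams conjecture and treated $p$-groups $p$-locally \cite[Chapter 11]{tD}. McClure \cite{McClure} studied the $p$-local problem for general finite groups by reducing it to $p$-groups. French \cite{French03,French08,French09} obtained equivariant forms of Sullivan's splitting, for $p$-groups of odd order and for other groups at certain primes. Integral results are available when $Z$ is a point, by work of tom Dieck, Petrie, and Tornehave \cite{tD,tDP,Tor82}.

Without a group action, working one prime at a time loses nothing, since a local trivialization can be rescaled to have degree one. An equivariant trivialization has a degree on every component of every fixed set. These degrees cannot be rescaled independently, and in an integral trivialization all of them must be $\pm1$. For instance, Galois conjugate representation spheres are equivalent at every prime, but usually not integrally. We show that the constraint on degrees never brings in the cokernel of $J$, and we identify what it does bring in.

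\subsection{Summary}

Throughout, $G$ is a finite group and $Z$ is a finite $G$-CW complex with skeleta $Z^{(i)}$. A \emph{Thom class} for $\xi\in KO_G(Z)$ is a class in the equivariant stable cohomotopy of its Thom spectrum that restricts to a $G_z$-equivalence $S^{\xi_z}\simeq S^0$ at every point $z$. We call $\xi$ \emph{$J$-trivial} if it has a Thom class. For a constant bundle $\alpha\in RO(G)$, a Thom class is the same as a unit in $\pi_\alpha^GD(Z_+)$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
A class $\xi\in KO_G(Z)$ is $J$-trivial if and only if it has a Thom class over $Z^{(0)}$ whose image in $L_{KU_G}S_G$-cohomology extends over $Z$. \tqed
\end{theorem}

There is no hypothesis on $G$, on the fibers of $\xi$, or on the fixed sets of $Z$. All that is needed from the sphere spectrum is a list of equivalences between representation spheres, one for each orbit of vertices. The rest is $K$-theory.

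The condition can be written in terms of Adams operations. For each prime $p$, fix an integer $k\equiv1\pmod 4$ as follows: $k=-3$ if $p=2$, and $k$ generates $(\Z/p^2)^\times$ if $p$ is odd. A \emph{$p$-pair} $(C,P)$ consists of a cyclic subgroup $C\subset G$ of order prime to $p$ and a $p$-subgroup $P\subset N_G(C)$. For a finite $P$-complex $Y$, put
\[
N_P(Y)=\{\zeta\in KO_P(Y)\otimes\Z_p:\ \dim\zeta_y^L=0\text{ for all }L\subset P\text{ and }y\in Y^L\}.
\]

\begin{defn}\label{def:adm}
A class $\xi\in KO_G(Z)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\xi$ is $J$-trivial over $Z^{(1)}$, and
\item[(b)] $\xi^C\in(1-\psi^k)N_P(Z^C)$ for every prime $p$ and every $p$-pair $(C,P)$. \tqed
\end{enumerate}
\end{defn}

Condition (a) concerns only stable maps between representation spheres with the same dimension function. Such maps are determined by their degrees, and the possible degrees are described by congruences \cite{tD,tDP}. Condition (b) differs from the familiar $p$-local condition in that $N_P$ replaces $KO_P$.

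\begin{theorem}[Theorem \ref{thm:explicit}]\label{intro:explicit}
If $\xi$ is $J$-trivial, then $\xi$ is admissible. If $\xi$ is admissible, then $2\xi$ is $J$-trivial. If $|G|$ is odd or a power of $2$, then $\xi$ is $J$-trivial if and only if it is admissible. \tqed
\end{theorem}

\begin{ex}[Section \ref{ssec:euler}]
Suppose that no fixed space $\lambda^H$ is a line. Then $\Sigma^\alpha C(a_\lambda)\simeq C(a_\lambda)$ if and only if $\alpha$ is $J$-trivial over $S(\lambda)$, so these theorems determine all periods of $C(a_\lambda)$. If $\lambda$ is twice a quaternionic representation, condition (b) is a divisibility condition in the rings $RO(P)\otimes\Z_p$. \tqed
\end{ex}

The factor of $2$ in Theorem \ref{intro:explicit} is necessary. So is the requirement in Theorem \ref{intro:main} that the class over the vertices come from the sphere spectrum.

\begin{theorem}[Theorem \ref{thm:example}]
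For $G=C_{20}\times C_2$, there are a representation $\lambda$ and a class $\alpha\in RO(G)$, admissible over $S(\lambda)$, with the following property. The $G$-spectra $\Sigma^\alpha C(a_\lambda)$ and $C(a_\lambda)$ become equivalent after localization at any prime and after $KU_G$-localization, but they are not equivalent. \tqed
\end{theorem}

In Section \ref{sec:thom} we reduce to $p$-groups, by an argument modeled on McClure's. The Segal conjecture then turns the problem into a nonequivariant one over a Borel construction, where Sullivan's splitting $F/O\simeq BSO\times\operatorname{Cok}J$ applies. The splitting depends on a choice of solution of the Adams conjecture, and an arbitrary solution gives no control of degrees on noncyclic subgroups. Section \ref{sec:adams} provides a solution that does.

\begin{theorem}[Theorem \ref{thm:solution}]
At every prime $p$ there is a lift $s\colon BSO\to F/O$ of $1-\psi^k$ with the following property. For every oriented representation $V$ of a finite $p$-group, of dimension $2n$, the resulting $p$-adic equivalence $S^V\to S^{\psi^kV}$ has degree $k^{\lfloor\dim V^L/2\rfloor-n}$, up to a root of unity, on the fixed points of each subgroup $L$. \tqed
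\end{theorem}

Degrees of this shape were found by Tornehave for individual representations \cite{Tor82}. We need them to come from a single map out of $BSO$. The difficulty is at $p=2$, where $\lfloor\dim V^L/2\rfloor$ is not additive in $V$, so that it is not preserved by the transfer argument of Becker and Gottlieb \cite{BG}. We adjoin $\sqrt k$ to the sphere, run their argument with the multiplicative degree $\sqrt k^{\,\dim V^L}$, and return to the sphere along a linear functional.

Section \ref{sec:pgroups} treats $p$-groups, Section \ref{sec:main} proves the main theorems, and Section \ref{sec:examples} contains the examples.

\begin{rmk}
Our results take the case of a point as input. They say nothing about groups of positive dimension, or about exact periods of compact $G$-spectra not of the form $D(Z_+)$. \tqed
\end{rmk}

\section{Thom classes}\label{sec:thom}

This section reduces the existence of Thom classes to an extension problem for $p$-groups.

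\subsection{Preliminaries}

Write $E^*_G(Z;\xi)$ for the $E$-cohomology of the Thom spectrum of $\xi$, and $\pi_G^*$ for stable cohomotopy. The groups $\pi_G^i(X)$ are finitely generated when $X$ is a finite $G$-spectrum. Geometric fixed points give maps
\[
\Phi^H\colon\pi_G^*(Z;\xi)\to\pi^*_{N_G(H)/H}(Z^H;\xi^H).
\]
A class $u\in\pi_G^0(Z;\xi)$ is a Thom class if and only if, for all $H$ and all $z\in Z^H$, we have $\dim\xi_z^H=0$ and $\Phi^Hu_z$ has degree $\pm1$. These conditions are locally constant on $Z^H$. Hence any extension of a Thom class from $Z^{(0)}$ to $Z$ is a Thom class. We write $\deg_Hf$ for the degree of $\Phi^Hf$. For $w$ in the Burnside ring $A(G)$, this is the mark of $w$ at $H$.

Let $P$ be a finite $p$-group, $X$ a finite $P$-spectrum, and $Y$ a finite $P$-complex. The Segal conjecture \cite{Carlsson,AHJM} and the Atiyah--Segal theorem \cite{AS} give isomorphisms
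\begin{equation}\label{eq:completion}
\pi_P^*(X)\otimes\Z_p\cong S_p^*(X_{hP}),\qquad KO_P^*(Y)\otimes\Z_p\cong KO_p^*(Y_{hP}),
\end{equation}
where a subscript $p$ on a spectrum denotes completion. We use these without further comment.

\begin{lemma}\label{lem:subgroup}
The $J$-trivial classes form a subgroup of $KO_G(Z)$. If $H\subset G$ and $\res^G_H\xi$ is $J$-trivial, then so is $\R[G/H]\otimes\xi$.
\end{lemma}
\begin{proof}
Products of Thom classes are Thom classes. If $u$ is a Thom class for $\xi$, then multiplication by $u$ is an isomorphism $\pi^0_G(Z;-\xi)\to\pi_G^0(Z)$, by induction over cells. The preimage of $1$ is a Thom class for $-\xi$.

For the second statement, write $\xi=\xi_0-\xi_1$. After stabilizing, represent a Thom class by a fiberwise $H$-map $S^{\xi_0}\to S^{\xi_1}$. The smash product of its translates over $G/H$ is a fiberwise $G$-map between the sphere bundles of $\R[G/H]\otimes\xi_0$ and $\R[G/H]\otimes\xi_1$. Up to sign, each of its fixed point degrees is a product of fixed point degrees of the original map.
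\end{proof}

\subsection{Reduction to $p$-groups}

We say that $u\in\pi^0_G(Z^{(0)};\xi)$ \emph{extends $p$-adically} if $u\otimes1$ lifts to $\pi^0_G(Z;\xi)\otimes\Z_p$. Equivalently, its coboundary $\partial u\in\pi_G^1(Z,Z^{(0)};\xi)$ has finite order prime to $p$.

\begin{lemma}\label{lem:powers}
If a Thom class $u$ for $\xi$ over $Z^{(0)}$ extends $p$-adically, then $m\xi$ is $J$-trivial for some $m$ prime to $p$.
\end{lemma}
\begin{proof}
Let $n$ be the order of $\partial u$, and extend $u$ to $v\in\pi^0_G(Z;\xi)[1/n]$. We show by induction on $i$ that, for some power $m$ of $n$, there is a Thom class $t$ for $m\xi$ over $Z^{(i)}$ that agrees with $v^m$ after inverting $n$. For $i=0$ take $t=u$.

On the boundary of a cell $G/H\times D^{i+1}$, write $t=t_0(1+x)$, where $t_0$ is constant and $x\in\tilde\pi^0_H(S^i)=\pi_i^HS$. Then $t$ extends over the cell if and only if $x=0$. Since $v^m$ extends, $x$ is killed by a power of $n$. If $i=0$, then $x=0$ because $A(H)$ is torsion-free. If $i>0$, then $(1+x)^r=1+rx$. In either case, $t^r$ extends over $Z^{(i+1)}$ for some power $r$ of $n$.

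The extension differs from $v^{mr}$ by the image of an element of $\pi^0_G(Z^{(i+1)},Z^{(i)};mr\xi)[1/n]$. Before inverting $n$, this group is a finite sum of the finite groups $\pi_{i+1}^HS$, so it surjects onto its localization. We may therefore correct the extension to agree with $v^{mr}$.
\end{proof}

A group is \emph{$p$-hyperelementary} if it has the form $C\rtimes P$, where $C$ is cyclic of order prime to $p$ and $P$ is a $p$-group.

\begin{lemma}\label{lem:detect}
If $G=C\rtimes P$ is $p$-hyperelementary and $X$ is a finite $G$-spectrum, then
\[
\pi_G^*(X)\otimes\Z_p\to\prod_{D\subset C}\pi_P^*(\Phi^DX)\otimes\Z_p
\]
is injective.
\end{lemma}
\begin{proof}
The primitive idempotents of $A(G)_{(p)}$ are the elements $e_D$, for $D\subset C$, whose marks are $1$ exactly at the subgroups $K$ with $K\cap C=D$. The geometric fixed points of $e_DS_{(p)}$ vanish at subgroups not containing the normal subgroup $D$. Hence $\Phi^D$ induces an isomorphism
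\[
e_D\pi_G^*(X)_{(p)}\cong e_1\pi^*_{G/D}(\Phi^DX)_{(p)};
\]
see \cite[II.9, V.5--6]{LMS}. The class of $(G/D)/P$ has marks prime to $p$ at all $p$-subgroups, so it is a unit in $e_1A(G/D)_{(p)}$. Multiplication by this class factors through restriction to $P$. So restriction to $P$ is injective on the summand cut out by $e_1$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\xi\in KO_G(Z)$. Suppose that for every prime $p$ and every $p$-hyperelementary subgroup $H=C\rtimes P$ of $G$, there is a Thom class $u$ for $\res^G_H\xi$ over $Z^{(0)}$ such that $\Phi^Du$ extends $p$-adically over the $P$-complex $Z^D$ for each $D\subset C$. Then $\xi$ is $J$-trivial.
\end{prop}
\begin{proof}
Fix $p$. Lemma \ref{lem:detect}, applied to $\partial u$, shows that $u$ extends $p$-adically over the $H$-complex $Z$. By Lemma \ref{lem:powers}, some multiple of $\res^G_H\xi$ prime to $p$ is $J$-trivial.

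Solomon's induction theorem \cite[Chapter 8]{Isaacs} gives an identity $m=\sum a_H\R[G/H]$ in $RO(G)$, where $p\nmid m$, the $a_H$ are integers, and the $H$ are $p$-hyperelementary. By Lemma \ref{lem:subgroup}, the order of $\xi$ modulo $J$-trivial classes is finite and prime to $p$. This holds for every $p$, so the order is $1$.
\end{proof}

\section{A solution of the Adams conjecture with prescribed degrees}\label{sec:adams}

In this section and the next, $p$ is fixed and $k$ is as in the introduction. The spaces $BSO$, $SO$, $SF=SL_1S$, and $F/O=\Fib(BSO\to BSF)$ are all $p$-completed. If $\xi$ is an oriented virtual bundle of rank $0$ over a space $B$, then lifts of $\xi$ to $F/O$ correspond to classes $t\in S_p^0(B;\xi)$ of degree one on each fiber. We write $(\xi,t)$ for the resulting element of $[B,F/O]$. When $B$ has finite type, $[B,F/O]$ and $[B,BSO]$ are abelian pro-$p$ groups.

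\subsection{Degrees}

Let $K$ be a finite $p$-group. Then $[BK,BSO]$ is the subgroup of $RO(K)\otimes\Z_p$ consisting of the classes of rank $0$, with trivial determinant if $p=2$. Call an element $(\alpha,f)$ of $[BK,F/O]$ \emph{genuine} if $\alpha\in RO(K)$. In that case \eqref{eq:completion} identifies $f$ with an invertible element of $\pi_\alpha^KS\otimes\Z_p$. So for each $L\subset K$ it has a degree $\deg_Lf\in\Z_p^\times$, defined up to sign. Put
\[
\delta_L(\alpha,f)=\log\deg_Lf\in\Q_p.
\]
Recall that the kernel of the $p$-adic logarithm on $\Z_p^\times$ is the group of roots of unity.

\begin{lemma}\label{lem:delta}
The function $\delta_L$ is well defined on the subgroup of genuine elements. It extends to a continuous homomorphism on the closure $M_K\subset[BK,F/O]$ of this subgroup.
\end{lemma}
\begin{proof}
Consider the exact sequence
\[
[BK,SO]\to[BK,SF]\to[BK,F/O]\to[BK,BSO].
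\]
The second term is the group of units of $A(K)\otimes\Z_p$ of underlying degree $1$. The first term is finite, so $\log\deg_L$ descends to the compact image $U$ of $[BK,SF]$ in $[BK,F/O]$. This proves that $\delta_L$ is well defined.

The genuine elements form an extension of a subgroup of $RO(K)$ by $U$. Choose a basis of that subgroup and lift it to genuine elements $x_i$. The basis remains linearly independent in $RO(K)\otimes\Z_p$. Hence $M_K=U\oplus\bigoplus_i\Z_px_i$, and $\delta_L$ extends $\Z_p$-linearly.
\end{proof}

\subsection{Adjoining a square root}

Set
\[
\Lambda=\Z_p[\omega]/\bigl(\omega^2+\omega+\tfrac{1-k}{4}\bigr),\qquad\sqrt k=1+2\omega.
\]
This is the unramified quadratic extension of $\Z_p$. For $p=2$, the element $\omega$ is a cube root of unity. Let $R$ be the \'etale $E_\infty$-algebra over $S_p$ with $\pi_0R=\Lambda$ \cite[Section 7.5]{Lurie}. As a module, $R=S_p\oplus S_p\omega$. So for a finite $p$-group $K$ we have $R^0(BK;\alpha)=\pi_\alpha^KS\otimes\Lambda$, and classes in this group have fixed point degrees in $\Lambda$.

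Let $q$ be the fiber of the map of connective spectra that deloops $BO\to BGL_1R$; here $BO$ is not completed. An element of $q^0(B)$ is a virtual bundle of rank $0$ together with an $R$-Thom class. The transfer in $q^0$ along a finite cover is given by direct image on bundles and by the multiplicative norm on Thom classes.

\begin{lemma}\label{lem:norm}
Let $K'\subset K$ be finite $p$-groups, let $\alpha\in RO(K')$, and let $f\in R^0(BK';\alpha)$ be a Thom class with $\deg_{K'}f=\pm\sqrt k^{\,d}$. Then its norm $Nf\in R^0(BK;\Ind\alpha)$ has $\deg_KNf=\pm\sqrt k^{\,d}$.
\end{lemma}
\begin{proof}
Let $\underline R=F(EK_+,R)$. The class $Nf$ is the composite
\[
S^{\Ind\alpha}=N_{K'}^KS^\alpha\to N_{K'}^K\underline R\to\underline R,
\]
where the second map is the ring map given by multiplication. Apply $\Phi^K$ and use $\Phi^KN_{K'}^K\simeq\Phi^{K'}$ \cite{HHR}. By the Segal conjecture, both $\Phi^{K'}\underline R$ and $\Phi^K\underline R$ have $p$-completion $R$. Thus, up to sign, $\deg_KNf$ is the image of $\deg_{K'}f$ under a ring endomorphism of $\Lambda$. Any such endomorphism sends $\sqrt k$ to $\pm\sqrt k$.
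\end{proof}

\begin{prop}\label{prop:theta}
Let $\gamma$ be the universal bundle over $BSO(2n)$. There is an $R$-Thom class $\Theta$ for $\gamma-\psi^k\gamma$ such that
\[
\deg_K(V^*\Theta)=\pm\sqrt k^{\,\dim V^K}
\]
for every finite $p$-group $K$ and every representation $V\colon K\to SO(2n)$.
\end{prop}
\begin{proof}
We first treat planes. Let $\mu$ be the standard representation of $O(2)$. As $k$ is odd, $\psi^k\mu$ is a representation, and $re^{i\phi}\mapsto re^{ik\phi}$ defines an $O(2)$-map $f\colon S^\mu\to S^{\psi^k\mu}$. Let $c\in\pi^0(BO(2))$ be the Euler characteristic of the circle bundle $S(\mu)$, and put $\theta=(1+\omega c)f$. For a finite $p$-group $K$ mapping to $O(2)$, the degrees are as follows.
\[
\begin{array}{c|ccc}
\dim\mu^K&2&1&0\\ \hline
\deg_Kf&k&\pm1&1\\
\deg_Kc=\chi(S(\mu^K))&0&2&0\\
\deg_K\theta&k&\pm\sqrt k&1
\end{array}
\]
So $\deg_K\theta=\pm\sqrt k^{\,\dim\mu^K}$ in every case, and $(\mu-\psi^k\mu,\theta)$ is an element of $q^0(BO(2))$.

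Let $E\to BSO(2n)$ be the bundle of unoriented $2$-planes in $\gamma$, and write $\mu$ also for the tautological plane bundle over $E$. Let $\tr$ be the Becker--Gottlieb transfer for $E$. We claim that in $KO^0(BSO(2n))$ we have
\begin{equation}\label{eq:transfer}
\tr(\mu)=\gamma,\qquad\tr(\psi^k\mu)=\psi^k\gamma.
\end{equation}
This may be checked after restriction to a maximal torus $T$, which is injective on $KO^0$. Orbits of $T$ of positive dimension contribute nothing to the transfer. So over $BT$ the transfer is the sum of the restrictions to the $T$-fixed planes. These are the $n$ coordinate planes, and \eqref{eq:transfer} follows. Thus $\tr(\mu-\psi^k\mu,\theta)\in q^0(BSO(2n))$ has the form $(\gamma-\psi^k\gamma,\Theta)$.

Now restrict along $V$, and choose a $K$-CW structure on the Grassmannian of planes in $V$. For a cell $K/K_j\times D^{d_j}$, let $\mu_j$ be the plane at its center, a representation of $K_j$. Additivity of the transfer \cite[IV.2]{LMS} gives
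\[
V^*(\gamma-\psi^k\gamma,\Theta)=\sum_j(-1)^{d_j}\tr_{K_j}^K(\mu_j-\psi^k\mu_j,\theta)\quad\text{in }q^0(BK).
\]
This determines $V^*\Theta$ up to the action of $KO^{-1}(BK)$. That group is killed by $2$, so it changes degrees only by signs. By Lemma \ref{lem:norm},
\[
\deg_K(V^*\Theta)=\pm\sqrt k^{\,d},\qquad d=\sum_j(-1)^{d_j}\dim\mu_j^{K_j}.
\]
Additivity applied to \eqref{eq:transfer} gives $V=\sum_j(-1)^{d_j}\Ind_{K_j}^K\mu_j$ in $KO^0(BK)$, and therefore in $RO(K)$. So $d=\dim V^K$ by Frobenius reciprocity.
\end{proof}

\subsection{Returning to the sphere}

For $d\in\Z_p$, let $\lfloor d/2\rfloor$ mean $d/2$ if $p$ is odd. If $p=2$, let it mean whichever of $d/2$ and $(d-1)/2$ lies in $\Z_2$. This is a continuous function of $d$.

\begin{theorem}\label{thm:solution}
There is a lift $s\colon BSO\to F/O$ of $1-\psi^k$ such that, for all finite $p$-groups $L\subset K$ and all $\zeta\in[BK,BSO]$, we have $s\zeta\in M_K$ and
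\begin{equation}\label{eq:degree}
\delta_L(s\zeta)=\lfloor\dim\zeta^L/2\rfloor\log k.
\end{equation}
\end{theorem}
\begin{proof}
Let $\ell\colon R\to S_p$ be the module projection with $\ell(1)=1$ and $\ell(\omega)=0$. Then $\ell(\sqrt k)=1$, so for all $d\geq0$ we have
\[
\ell(\sqrt k^{\,d})=k^{\lfloor d/2\rfloor}.
\]
Hence $\ell(\Theta)\in S_p^0(BSO(2n);\gamma-\psi^k\gamma)$ has underlying degree $\pm k^n$, which is a unit. Dividing by this degree gives a lift $BSO(2n)\to F/O$ of $\gamma-\psi^k\gamma$. By Proposition \ref{prop:theta}, this lift satisfies \eqref{eq:degree} for $\zeta=V-2n$, for every $V\colon K\to SO(2n)$. (If $p$ is odd, then $\dim V^L$ is even, so the two meanings of the floor agree.)

Let $\Sigma_n\subset[BSO(2n),F/O]$ be the set of all lifts with this property. It is nonempty, and it is closed by Lemma \ref{lem:delta}. Restriction maps $\Sigma_{n+1}$ to $\Sigma_n$. By compactness, $\lim_n\Sigma_n$ is nonempty. An element of this limit gives a map $s\colon BSO\to F/O$ lifting $1-\psi^k$.

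The classes $V-2n$ are dense in $[BK,BSO]$. Indeed, given $\zeta$, approximate its coefficients modulo $p^r$ by nonnegative integers. If $p$ is odd, add $p^r$ trivial summands when necessary to make the dimension even. Since composition with $s$ is continuous, it maps $[BK,BSO]$ into $M_K$. Both sides of \eqref{eq:degree} are continuous in $\zeta$, so the formula holds in general.
\end{proof}

\section{Extending Thom classes for $p$-groups}\label{sec:pgroups}

We now use $s$ to solve the extension problem of Proposition \ref{prop:reduction}.

\subsection{Sullivan's splitting}

Write
\[
J_p=L_{K(1)}S=\Fib(\psi^k-1\colon KO_p\to KO_p),\qquad I=\Fib(1-\psi^k\colon BSO\to BSO).
\]
The map $s$ induces a map $I\to SF$, whose composite with $SO\to I$ is the classical $J$-homomorphism. We use Sullivan's splitting in the following form. It holds for any lift $s$ of $1-\psi^k$.

\begin{theorem}[{\cite{Adams,Sullivan}; see \cite[Chapter V]{May} or \cite[Chapter 5]{MM}}]\label{thm:sullivan}
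The composite $I\to SF\to SL_1J_p$ is an isomorphism on $\pi_i$ for $i\geq2$. On $\pi_1$ it is injective, with image generated by the Hopf map. \tqed
\end{theorem}

On the image of $\pi_*SO$, this is Adams's computation of the $e$-invariant. The remaining classes occur only for $p=2$ and $i\equiv1,2\pmod8$. They are detected because the composite of $s$ with Sullivan's map $F/O\to BSO_\otimes$ is an equivalence.

Let $Q=\Fib(BSO\to BSL_1J_p)$, and let $\bar s\colon BSO\to Q$ be the composite of $s$ with $F/O\to Q$.

\begin{lemma}\label{lem:cover}
The map $\bar s$ is a universal cover. If $p$ is odd, then $\pi_1Q=0$. If $p=2$, then $\pi_1Q=\Z/2$, and there is a pointed map $r\colon\R P^\infty\to SL_1J_2$ whose composite to $Q$ is an isomorphism on $\pi_1$.
\end{lemma}
\begin{proof}
The map $\bar s$ lies over $BSO$ and induces $I\to SL_1J_p$ on fibers. By Theorem \ref{thm:sullivan} and the five lemma, it is an isomorphism on $\pi_i$ for $i\geq2$.

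The group $\pi_1Q$ is the quotient of $\pi_1J_p$ by the Hopf map. For odd $p$ we have $\pi_1J_p=0$. For $p=2$, the group $\pi_1J_2\cong(\Z/2)^2$ is generated by the Hopf map and by the image of $\pi_2KO$ under the boundary map $\partial\colon\Sigma^{-1}KO_2\to J_2$. So we may take $r$ to be the composite
\[
\R P^\infty\to SO\to\Omega^{\infty+1}KO_2\xrightarrow{\,1+\partial\,}SL_1J_2,
\]
where the first map is an isomorphism on $\pi_1$.
\end{proof}

\begin{lemma}\label{lem:units}
Let $K$ be a finite $p$-group. Suppose that $w\in A(K)\otimes\Z_p$ has underlying degree $1$ and that all its marks are roots of unity. Then $w\in A(K)$ and $w^2=1$. If $p$ is odd, or if $w$ maps to $1$ in $J_p^0(BK)$, then $w=1$.
\end{lemma}
\begin{proof}
The marks of $w$ are congruent to each other modulo $p$. If $p$ is odd, they therefore all equal $1$.

If $p=2$, the marks are $\pm1$. The ring $A(K)$ has index a power of $2$ in the ring of integer-valued functions on conjugacy classes of subgroups, so $w\in A(K)^\times$. Tornehave's unit theorem \cite{Tor84,Yalcin} says that every unit in the Burnside ring of a $2$-group is the class of $-1\colon S^V\to S^V$ for some real representation $V$. As $w$ has underlying degree $1$, it follows that $w\colon BK\to SF$ factors through $SO$, and hence through $I$.

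By Theorem \ref{thm:sullivan}, $I\to SL_1J_2$ is a covering map up to homotopy. So if $w$ maps to $1$ in $J_2^0(BK)$, then its lift to $I$ is null, and $w=1$.
\end{proof}

\subsection{The extension theorem}

Let $P$ be a finite $p$-group, $Y$ a finite $P$-complex, and $\xi\in KO_P(Y)$. Let $u$ be a Thom class for $\xi$ over $Y^{(0)}$. Write $B=Y_{hP}$ and $A=Y^{(0)}_{hP}$.

\begin{prop}\label{prop:extend}
Suppose that the image of $u$ in $J_p^0(A;\xi)$ extends to $v\in J_p^0(B;\xi)$. Then $u$ extends $p$-adically, and $\xi\in(1-\psi^k)N_P(Y)$.
\end{prop}
\begin{proof}
Every component of $B$ meets $A$, so $v$ restricts to $\pm1\in\pi_0J_p$ on every fiber. It therefore orients $\xi$ and defines a map $(\xi,v)\colon B\to Q$.

Let $x\in H^1(B;\pi_1Q)$ be the obstruction to lifting this map to the universal cover. Over $A$ the map factors through the simply connected space $F/O$, so $x$ comes from $H^1(B,A;\pi_1Q)$. If $p=2$, represent it by a map $B/A\to\R P^\infty$ and compose with $r$. This gives a unit of $J_2^0(B)$ that restricts to $1$ on $A$. After multiplying $v$ by this unit, we may assume that $x=0$.

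By Lemma \ref{lem:cover}, we now have $(\xi,v)\simeq\bar s\zeta$ for some $\zeta\in[B,BSO]\subset KO_P(Y)\otimes\Z_p$. This homotopy projects to a homotopy from $(1-\psi^k)\zeta$ to $\xi$. Transporting $s\zeta$ along it gives a class $t\in S_p^0(B;\xi)$ such that $(\xi,t)=s\zeta$ and $t$ maps to $v$. We will show that $t$ extends $u$ and that $\zeta\in N_P(Y)$.

Let $y$ be a vertex with isotropy group $K$, and write $t_y=wu_y$ with $w\in A(K)\otimes\Z_p$. Since $t_y$ and $u_y$ both map to $v_y$, the element $w$ maps to $1$ in $J_p^0(BK)$. All degrees of $u_y$ are $\pm1$, so Theorem \ref{thm:solution} gives
\begin{equation}\label{eq:marks}
\log\deg_Lw=\lfloor\dim\zeta_y^L/2\rfloor\log k\qquad\text{for all }L\subset K.
\end{equation}

The image of $w$ in $RO(K)\otimes\Z_p$ is $1$, so $\deg_Lw=1$ when $L$ is cyclic. For such $L$, equation \eqref{eq:marks} gives $\lfloor\dim\zeta_y^L/2\rfloor=0$. If $p=2$, then $\dim\zeta_y^L$ is also even, because $\zeta_y$ has rank $0$ and trivial determinant. Thus $\dim\zeta_y^L=0$ for all cyclic $L$. By Artin's induction theorem, the same holds for all $L$. This proves that $\zeta\in N_P(Y)$.

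Applying \eqref{eq:marks} again, now to all subgroups, shows that every mark of $w$ is a root of unity. By Lemma \ref{lem:units}, $w=1$. So $t$ extends $u$.
\end{proof}

\begin{prop}\label{prop:converse}
Suppose that $u$ extends over $Y^{(1)}$ and that $\xi\in(1-\psi^k)N_P(Y)$. Then there is a Thom class $u'$ over $Y^{(0)}$ that extends $p$-adically and satisfies $(u')^2=u^2$. If $p$ is odd or $P$ is trivial, then $u'=u$.
\end{prop}
\begin{proof}
The extension of $u$ over $Y^{(1)}$ orients $\xi$ over $B$. Write $\xi=(1-\psi^k)\zeta$ with $\zeta\in N_P(Y)$.

Suppose that $p=2$. An element $g$ fixing $y$ acts on $\det\zeta_y$ by the sign $(-1)^{\dim\zeta_y-\dim\zeta_y^g}=1$. So $\det\zeta-1$ lies in $N_P(Y)$, and it is fixed by $\psi^k$. After subtracting it from $\zeta$, we may assume that $\zeta$ has trivial determinant.

For any $p$ we now have $\zeta\in[B,BSO]$, and $s\zeta=(\xi,t)$ for some $t\in S_p^0(B;\xi)$ of degree one. At a vertex $y$, write $t_y=wu_y$. Then $w$ has underlying degree $1$, and by Theorem \ref{thm:solution} its marks are roots of unity. By Lemma \ref{lem:units}, the classes $wu_y$ define an integral Thom class $u'$ with the stated properties.
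\end{proof}

\section{The kernel of the $J$-homomorphism}\label{sec:main}

We return to an arbitrary finite group $G$.

\subsection{The $K$-local criterion}

\begin{theorem}\label{thm:main}
For $\xi\in KO_G(Z)$, the following are equivalent.
\begin{enumerate}
\item $\xi$ is $J$-trivial.
\item There is a Thom class $u$ over $Z^{(0)}$ whose image in $(L_{KU_G}S_G)^0_G(Z^{(0)};\xi)$ extends over $Z$.
\item There is a Thom class $u$ over $Z^{(0)}$ such that, for every prime $p$ and every $p$-pair $(C,P)$, the image of $\Phi^Cu$ extends to a class in $J_p^0((Z^C)_{hP};\xi^C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): Restrict a Thom class to $Z^{(0)}$.

(2)$\Rightarrow$(3): Fix a $p$-pair $(C,P)$, and let $n=|C|$. The functor $X\mapsto J_p^*((\Phi^CX)_{hP})$ is a cohomology theory on $G$-spectra, represented by some $E$. We have
\[
\Phi^CKU_G\simeq KU\otimes\Z[1/n,e^{2\pi i/n}],
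\]
and $p\nmid n$. So if $X$ is $KU_G$-acyclic, then $\Phi^CX$ and its homotopy orbits are $K(1)$-acyclic at $p$. Hence $E$ is $KU_G$-local. The natural map $S_G\to E$ therefore factors through $L_{KU_G}S_G$, and (3) follows.

(3)$\Rightarrow$(1): Let $C\rtimes P\subset G$ be $p$-hyperelementary, and let $D\subset C$. Then $(D,P)$ is a $p$-pair. By Proposition \ref{prop:extend}, $\Phi^Du$ extends $p$-adically over the $P$-complex $Z^D$. Now apply Proposition \ref{prop:reduction}.
\end{proof}

The proof does not assert that the given class $u$ extends over $Z$, only that some Thom class exists.

\subsection{The criterion in terms of Adams operations}

\begin{theorem}\label{thm:explicit}
Let $\xi\in KO_G(Z)$.
\begin{enumerate}
\item If $\xi$ is $J$-trivial, then it is admissible.
\item If $\xi$ is admissible, then $2\xi$ is $J$-trivial.
\item If $\xi$ is admissible and $|G|$ is odd or a power of $2$, then $\xi$ is $J$-trivial.
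\end{enumerate}
\end{theorem}
\begin{proof}
(1) Condition (a) of Definition \ref{def:adm} is clear. Condition (b) follows by applying Proposition \ref{prop:extend} to $\xi^C$ over $Z^C$.

For the other two parts, let $u$ be the restriction to $Z^{(0)}$ of a Thom class over $Z^{(1)}$. Proposition \ref{prop:converse} applies to $\Phi^Cu$ for every $p$-pair $(C,P)$.

(2) Each $\Phi^Cu^2$ extends $p$-adically. Apply Proposition \ref{prop:reduction} to $2\xi$.

(3) If $p$ is odd or $P$ is trivial, then $\Phi^Cu$ itself extends $p$-adically. When $|G|$ is odd, this covers every $p$-pair. When $G$ is a $2$-group, only the $2$-hyperelementary subgroups remain. These have the form $1\rtimes P$, and for them we use the class $u'$ of Proposition \ref{prop:converse} in place of $u$. In both cases the hypothesis of Proposition \ref{prop:reduction} holds.
\end{proof}

\begin{rmk}
Condition (b) has to be checked at only finitely many primes. Suppose that (a) holds, that $p\nmid2|G|$, and that $2p-2>\dim Z$. Then $P$ is trivial. The operation $1-\psi^k$ is invertible on the rank $0$ part of $KO(Z^C)\otimes\Z_p$, since it acts on the filtration quotient in degree $4i$ by the unit $1-k^{2i}$. \tqed
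\end{rmk}

\section{Examples}\label{sec:examples}

\subsection{Cofibers of Euler classes}\label{ssec:euler}

Under a connectivity hypothesis, every period comes from a unit.

\begin{lemma}\label{lem:period}
Suppose that each $Z^H$ is empty or connected, and let $\alpha\in RO(G)$. Then $\Sigma^\alpha D(Z_+)\simeq D(Z_+)$ if and only if $\alpha$ is $J$-trivial over $Z$.
\end{lemma}
\begin{proof}
Multiplication by a unit gives an equivalence. Conversely, by duality an equivalence gives one of the form $\Sigma^\alpha\Sigma^\infty Z_+\simeq\Sigma^\infty Z_+$. Suppose that $Z^H$ is nonempty. Comparing the bottom homology groups of the geometric fixed points shows that $\dim\alpha^H=0$ and that the equivalence acts by $\pm1$ on $H_0(Z^H)=\Z$. So its composite with $Z_+\to S^0$ is a Thom class.
\end{proof}

This applies to $C(a_\lambda)\simeq D(S(\lambda)_+)$ whenever no $\lambda^H$ is a line.

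\begin{ex}
Suppose that $\lambda$ is twice a quaternionic representation. For each $p$-pair $(C,P)$, the $P$-representation $\lambda^C$ is spin and has dimension divisible by $8$. So $KO_P(S(\lambda^C))=RO(P)/(e)$, where $e$ is the $KO$-Euler class of $\lambda^C$. For $\alpha\in RO(G)$, condition (b) says that there are $\zeta,\beta\in RO(P)\otimes\Z_p$ with
\begin{equation}\label{eq:euler}
\alpha^C=(1-\psi^k)\zeta+e\beta,\qquad\dim\zeta^L=0\ \text{ whenever }L\subset P\text{ and }\lambda^{CL}\neq0.
\end{equation}
When $p\nmid|G|$, this follows from (a).

Suppose also that $|G|$ is odd. Then $A(H)^\times=\{\pm1\}$ for all $H\subset G$ \cite[Section 1.5]{tD}. So an $H$-equivalence $S^\alpha\simeq S^0$ is determined by its underlying degree. Choosing this degree to be $1$ at every vertex shows that (a) holds as soon as each fiber is trivial. We conclude that $\Sigma^\alpha C(a_\lambda)\simeq C(a_\lambda)$ if and only if both of the following hold:
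\begin{enumerate}
\item $S^\alpha\simeq S^0$ as $H$-spectra whenever $\lambda^H\neq0$;
\item \eqref{eq:euler} can be solved for every $p$-pair with $p$ dividing $|G|$. \tqed
\end{enumerate}
\end{ex}

\subsection{Example: a local period that is not a period}

Let $G=C_{20}\times\langle b\rangle$, where $b$ has order $2$. Let $M$ be a faithful complex character of $C_{20}$, and let $\sigma$ be the sign character of $\langle b\rangle$. Regard the following as real representations:
\[
\lambda=M^5+M^{10},\qquad\alpha=(1-\sigma)(M-M^9)=(M+\sigma M^9)-(M^9+\sigma M).
\]
Put $Z=S(\lambda)\cong S^3$. Its isotropy groups lie in $H=C_{10}\times\langle b\rangle$, and its nonempty fixed sets are connected.

\begin{theorem}\label{thm:example}
With this notation, the following hold.
\begin{enumerate}
\item $\alpha$ is admissible over $Z$.
\item $\Sigma^\alpha C(a_\lambda)$ and $C(a_\lambda)$ are equivalent after localization at any prime, and after $KU_G$-localization.
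\item $\Sigma^\alpha C(a_\lambda)$ and $C(a_\lambda)$ are not equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The group $H$ acts trivially on the circle $S(M^{10})$, so there is a $G$-map $Z^{(1)}\to S(M^{10})$. Over this circle we have $M\cong M^{11}$, and $M^{11}$ is the complex conjugate of $M^9$. Hence $\alpha=0$ in $KO_G(Z^{(1)})$.

The characters $M$ and $M^9$ have the same kernel, agree on $C_4$, and are conjugate on $C_5$. It follows that $\alpha^C=0$ in $RO(P)$ for every $p$-pair $(C,P)$.

(2) Let $z\in C_{20}$ have order $2$. For $r\equiv9\pmod{20}$, the $r$th power maps $S^M\to S^{M^9}$ and $S^{\sigma M^9}\to S^{\sigma M}$ give a map $f_r\colon S^\alpha\to S^0$. With complex orientations, it has degree $r^2$ at the trivial group, degree $r$ at $\langle b\rangle$ and $\langle bz\rangle$, and degree $1$ at all other subgroups. At each prime, one of $f_9$ and $f_{29}$ is an equivalence.

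Let $T=C_4\times\langle b\rangle$. As a virtual complex representation, $\alpha$ vanishes on $T$. So there is a transfer $A(T)\to\pi_\alpha^GS$. It multiplies degrees at subgroups of $T$ by $5$, and it gives degree $0$ at all other subgroups. The element
\[
x=[T/C_4]-[T/\langle b,z\rangle]-2[T/1]
\]
has marks $-16,-2,-2,0$ at $1,\langle b\rangle,\langle bz\rangle,\langle z\rangle$. Thus $h=f_9+\tr(x)$ has degrees $1,-1,-1,1$ at these four subgroups, and degree $1$ at every subgroup containing $C_5$.

In particular, $h$ has degree $\pm1$ at every cyclic subgroup of $H$. So $h\wedge C(a_\lambda)$ is an equivalence on the geometric fixed points of all cyclic subgroups of $G$. The geometric fixed points of $KU_G$ vanish at noncyclic subgroups, so this map is a $KU_G$-equivalence.

(3) Suppose otherwise. By Lemma \ref{lem:period}, $\alpha$ has a Thom class over $Z$. Applying $\Phi^{\langle b\rangle}$ gives a $C_{20}$-equivariant Thom class $u$ for $M-M^9$ over $Z$. Write the ninth power map $S^M\to S^{M^9}$ as $wu$, with $w\in\pi^0_{C_{20}}(Z)$. For $d$ dividing $10$, let $w_d$ be the degree of $w$ on the connected set $Z^{C_d}$. Then $w_1=\pm9$, and $w_2,w_5,w_{10}$ are each $\pm1$. The Burnside congruences at a point fixed by $C_{10}$ give
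\[
w_1\equiv w_5,\qquad w_2\equiv w_{10}\pmod5.
\]

Now let $y\in\pi^0_{C_4}(Z)$ be any class. At a point fixed by $C_2$, it has the form $m+n[C_2]$. The determinant of its image in $KO_{C_4}(Z)$ is a real line bundle over a simply connected space, so it is given by a real character of $C_4$. Such a character is trivial on $C_2$, so $n$ is even. Therefore $\deg_1y-\deg_{C_2}y=2n$ is divisible by $4$. Applying this to the restriction of $w$ and to $\Phi^{C_5}w$ gives
\[
w_1\equiv w_2,\qquad w_5\equiv w_{10}\pmod4.
\]
The four congruences force $w_2=w_5=w_{10}$ and $w_1\equiv w_{10}\pmod{20}$. This contradicts $w_1=\pm9$.
\end{proof}

By Theorem \ref{thm:explicit}, $2\alpha$ is a period of $C(a_\lambda)$. So the periods among the multiples of $\alpha$ are exactly the even multiples.

\end{document}
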